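# HERMITIAN PENCILS OF DUNKL CONNECTIONS AND STREBEL DIFFERENTIALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weighted configuration of lines in $\mathbf C^2$ carries a pencil of flat Dunkl connections. We ask for which configurations all members of the pencil preserve Hermitian forms. We assume that the discriminant of the multiplication attached to the pencil has simple zeros. We prove that the discriminant is then a Strebel differential and that the leading WKB approximation to the monodromy is exact. Consequently, for $m$ lines with given weights, the number of such configurations is bounded in terms of $m$. For equal weights, and any $m$, they are reflection arrangements. The case of multiple zeros remains open.

## Introduction

Let $L_1,\dots,L_m$, $m\ge3$, be distinct lines in $\mathbf C^2$ with equations $\alpha_i=0$, and let $a_1,\dots,a_m$ be positive weights. Given a Hermitian inner product, denote by $P_i$ the orthogonal projector onto $L_i^\perp$. We write ${\rm i}=\sqrt{-1}$.

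**Definition 0.1.** Suppose that
$$\sum a_iP_i=c\cdot{\bf 1},\qquad c=\tfrac12\sum a_i. \tag{0.1}$$
The *Dunkl pencil* is the family of flat torsion-free connections
$$\nabla^\kappa=d-\kappa\sum a_iP_i\,\frac{d\alpha_i}{\alpha_i},\qquad\kappa\in\mathbf C. \tag{0.2}$$

An inner product satisfying (0.1) exists if and only if
$$a_j<\sum_{i\ne j}a_i\quad\text{for all }j. \tag{0.3}$$
It is unique up to a factor and depends analytically on the lines [BP, Section 2]. So the pencil is determined by the lines and the weights.

The difference of two members of the pencil is a multiple of the commutative associative multiplication
$$u\cdot v=\sum a_i\frac{\alpha_i(u)}{\alpha_i(x)}P_iv,\qquad u,v\in T_x\mathbf C^2. \tag{0.4}$$
Its unity is $x/c$. For real reflection groups this is the almost dual multiplication of [Du].

**Definition 0.2.** The pencil is *Hermitian* if, for every $\kappa$ in some real interval, $\nabla^\kappa$ preserves a nonzero Hermitian form, of any signature.

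Couwenberg, Heckman and Looijenga [CHL, Section 3] proved that reflection arrangements with invariant weights give Hermitian pencils. Their ball quotients are built from these forms. They asked whether flat Hermitian forms exist for all Dunkl systems with real exponents, and noted that this was unknown even in dimension two. De Borbon and Panov [BP] showed that a general Dunkl connection on four or more lines has no such form. Their proof is by contradiction and does not tell which pencils are Hermitian. That is the problem studied here.

Put $x(z)=(z,1)$, and choose the coordinates so that $\alpha_i(x(z))=z-z_i$. After multiplication by $\prod(z-z_i)^{-\kappa a_i/2}$, flat sections satisfy
$$Y'=\kappa\,\Phi(z)Y,\qquad \Phi=\sum\frac{a_i(P_i-\frac12)}{z-z_i}. \tag{0.5}$$
This system is regular at infinity. Let $\rho_\kappa$ be its monodromy, an $SL_2$-representation of the fundamental group of $\Sigma=\mathbf P^1\setminus\{z_1,\dots,z_m\}$.

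**Definition 0.3.** The *discriminant* of the pencil is the quadratic differential
$$q=-\det\Phi\;dz^2,\qquad q\sim\frac{a_i^2\,dz^2}{4(z-z_i)^2}\quad(z\to z_i).$$
The pencil is *simple* if all zeros of $q$ are simple.

The zeros of $q$ are the points where the algebra (0.4) is not semisimple. Simplicity is an open condition on the lines, and for equal weights it is also dense (Example 3.1).

At $z_i$ the system has two Frobenius solutions, meromorphic in $\kappa$:
$$Y_i^\pm=(z-z_i)^{\pm\kappa a_i/2}\big(v_i^\pm+O(z-z_i)\big),\qquad v_i^+\in L_i^\perp,\quad v_i^-\in L_i .$$
They span eigenlines $\Lambda_i^\pm(\kappa)$ of the local monodromy.

**Lemma 0.1.** *For a Hermitian pencil the traces of $\rho_\kappa$ are real for all real $\kappa$. For non-real $\kappa$ there is an antilinear isomorphism of $\rho_{\bar\kappa}$ with $\rho_\kappa$, and it sends $\Lambda_i^\mp(\bar\kappa)$ to $\Lambda_i^\pm(\kappa)$.*

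Proof. A subgroup of $SL_2(\mathbf C)$ preserving a nonzero Hermitian form has real traces. The traces are entire in $\kappa$, so $\rho_\kappa$ and $\overline{\rho_{\bar\kappa}}$ have the same character for all $\kappa$.

An invariant line defines a line subbundle of the trivial bundle, of degree $\frac\kappa2\sum\pm a_i$. For non-real $\kappa$ this degree must be zero. The subbundle is then a constant line invariant under all $P_i$, which is impossible for $m\ge3$. So both representations are irreducible, and therefore isomorphic. The last assertion follows by comparing eigenvalues. ∎

We compute the monodromy of every simple Hermitian pencil (Theorems 1.1 and 2.1). We deduce that there are only finitely many such pencils with given weights (Theorem 2.2), and that those with equal weights come from reflection groups (Theorem 3.1). Simplicity is assumed throughout, so configurations whose discriminant has a multiple zero are not classified here.

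We use the cross-ratio coordinates of Fock and Goncharov [FG], which go back to Thurston and Penner [Pe]. Their WKB asymptotics is due to Gaiotto, Moore and Neitzke [GMN]; see also [Al]. The new point is that reality of the monodromy carries this asymptotics from a half-plane to the whole $\kappa$-plane, where Liouville's theorem applies.

## 1. From Hermitian pencils to Strebel differentials

Take an ideal triangulation of $\Sigma$ and lift it to the universal cover. Suppose that each vertex $i$ carries a line $\Lambda_i$ in a two-dimensional space. Fix a direction of rotation, the same at all vertices. Choose a projective coordinate in which $\Lambda_i=\infty$. Let $\zeta_s$, $s\in\mathbf Z$, be the coordinates of the lines at the far ends of the consecutive edges $e_s$ issuing from $i$. Put
$$X_{e_s}=\frac{\zeta_{s+1}-\zeta_s}{\zeta_s-\zeta_{s-1}}. \tag{1.1}$$
This cross-ratio does not depend on which end of the edge is used. The lines $\Lambda_i^\pm(\kappa)$ give functions $X_e^\pm(\kappa)$. By Lemma 0.1,
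$$X_e^+(\kappa)=\overline{X_e^-(\bar\kappa)} . \tag{1.2}$$

**Theorem 1.1.** *For a simple Hermitian pencil, $-q$ is a Strebel differential. That is, the curves issuing from the zeros along which $\sqrt q$ is imaginary form a trivalent graph $\Gamma$, and each face of $\Gamma$ is a half-infinite cylinder around one point $z_i$. The lengths $\ell_e=\frac1\pi\int_e|\sqrt q|$ satisfy*
$$\sum_{e\in\partial i}\ell_e=a_i . \tag{1.3}$$
*For the triangulation dual to $\Gamma$,*
$$X_e^+(\kappa)=R_e(\kappa)\,e^{2\pi{\rm i}\kappa\ell_e}, \tag{1.4}$$
*where the $R_e$ are rational functions, finite and nonzero at infinity.*

For $|\theta|<\pi/2$, call a curve a *$\theta$-trajectory* if $e^{{\rm i}\theta}\sqrt q$ is real along it. For all but countably many $\theta$, no $\theta$-trajectory joins two zeros. In that case the sphere is divided into strips. Each strip has poles at its two ends and one zero on each boundary line. One trajectory from each strip gives an ideal triangulation with one zero in each triangle [St], [BS, Section 3]. Let $\delta_e$ be the straight segment joining the two zeros across the strip of $e$.

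**Lemma 1.1.** *For this triangulation there are nonzero constants $C_e^\pm$ such that*
$$X_e^\pm(\kappa)=C_e^\pm e^{\pm\kappa Z_e}(1+o(1)),\qquad Z_e=2\int_{\delta_e}\sqrt q, \tag{1.5}$$
*uniformly as $\kappa\to\infty$ in the closed half-plane $\pm{\rm Re}(\kappa e^{-{\rm i}\theta})\ge0$. For a suitable direction of rotation in (1.1), ${\rm Im}(e^{{\rm i}\theta}Z_e)>0$ for all $e$.*

Proof. The substitution $(\kappa,\Phi)\mapsto(-\kappa,-\Phi)$ exchanges the two signs, so it suffices to treat $X^+$.

Parametrize an edge from $z_i$ to $z_j$ by $s=\int e^{{\rm i}\theta}\sqrt q\in\mathbf R$, and put $\lambda=\kappa e^{-{\rm i}\theta}$. In an eigenframe of $\Phi$ the system becomes
$$\frac{dU}{ds}=\big({\rm diag}(\lambda,-\lambda)+B(s)\big)U,$$
with $B$ independent of $\lambda$. The frame can be taken holomorphic at the poles, which are approached exponentially fast in $s$. So $B$ is integrable. After rescaling the frame, $B$ is off-diagonal.

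For ${\rm Re}\,\lambda\ge0$ there is a solution $e^{\lambda s}(u_1,u_2)$ defined by the Volterra equations
$$u_1=1+\int_{-\infty}^sB_{12}u_2\,ds',\qquad u_2=\int_{-\infty}^se^{-2\lambda(s-s')}B_{21}u_1\,ds' .$$
By the Riemann–Lebesgue lemma, $(u_1,u_2)\to(1,0)$ uniformly as $\lambda\to\infty$. This solution is proportional to $Y_i^+$. The same construction at $s=+\infty$ gives $Y_j^+$. Comparing the normalizations at the poles, we get
$$W_{ij}:=\det(Y_i^+,Y_j^+)={\rm const}\cdot e^{\kappa(I_i^p+I_j^p)}(1+o(1)).$$
Here $I_i^p$ is the regularized integral from $z_i$ to a point $p$ of the branch of $\sqrt q$ with residue $a_i/2$ at $z_i$. The branches used for $i$ and $j$ are opposite, so $p$ may be any point of the closed strip.

Let $e=ij$ lie in the triangles $ijk$ and $ijl$, with zeros $p$ and $p'$. Then $X_e^+=\pm W_{ik}W_{jl}/(W_{il}W_{jk})$. The exponent of this ratio is $\kappa$ times
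$$(I_i^p-I_i^{p'})-(I_j^p-I_j^{p'})=2\int_{\delta_e}\sqrt q .$$
The orientation of $\delta_e$ is related to the branch by the same rule for all edges. So the signs of ${\rm Im}(e^{{\rm i}\theta}Z_e)$ agree. Reversing the direction of rotation inverts all $X_e$. ∎

Proof of Theorem 1.1. Choose $\theta\in(0,\pi/2)$ as above, and let $\kappa={\rm i}y$ with $y\to+\infty$. Then (1.5) applies to $X^+_e(\kappa)$ and also to $X_e^-(\bar\kappa)$. By (1.2), $e^{{\rm i}y(Z_e+\bar Z_e)}$ has a limit. Hence $Z_e=2\pi{\rm i}\ell_e$ with $\ell_e>0$.

Thus $\sqrt q$ is imaginary along all the segments $\delta_e$, and they form the graph $\Gamma$. The half-strips at $z_i$ glue to a flat half-cylinder with boundary on $\Gamma$. The residue at $z_i$ gives (1.3).

The $0$-trajectories are the generators of these cylinders. None of them joins two zeros, and they define the same triangulation. So we may apply Lemma 1.1 with $\theta=0$. Together with (1.2), it shows that the meromorphic function $X_e^+e^{-2\pi{\rm i}\kappa\ell_e}$ has a finite nonzero limit at infinity in each of the closed half-planes $\pm{\rm Re}\,\kappa\ge0$. It is therefore rational. ∎

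From now on we identify punctures with faces of $\Gamma$, and triangles with vertices of $\Gamma$.

## 2. From Strebel differentials to the monodromy

**Theorem 2.1.** *For a simple Hermitian pencil,*
$$X_e^+(\kappa)=b_e\,e^{2\pi{\rm i}\kappa\ell_e} \tag{2.1}$$
*with constants $b_e$ of modulus one. No edge of $\Gamma$ has the same face on both sides.*

**Theorem 2.2.** *There is a number $N(m)$ such that, for any weights, at most $N(m)$ configurations of $m$ lines, up to linear equivalence, have a simple Hermitian pencil. For each of them the lengths $\ell_e$ are rational linear combinations of the weights.*

We first express the second eigenlines through the first ones. Any nonzero numbers $X_e$ are the cross-ratios of a $PGL_2$-local system with eigenlines $\Lambda_i^+$ in which adjacent lines are distinct [FG]. In the coordinate used in (1.1), the monodromy around $i$ is an affine map with multiplier
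$$M_i=\prod_{e\in\partial i}X_e .$$
For the pencil, $M_i=e^{2\pi{\rm i}\kappa a_i}$; the sign in the exponent is fixed by (1.3) and (1.4). If the face $i$ has $n_i$ edges and $e=e_s$, put
$$A^+_{i,e}=\frac{1+X_{e_{s+1}}+X_{e_{s+1}}X_{e_{s+2}}+\dots+X_{e_{s+1}}\cdots X_{e_{s+n_i-1}}}{1-M_i}. \tag{2.2}$$

**Lemma 2.1.** *Suppose that all $M_i\ne1$. Let $\Lambda_i^-$ be the second eigenlines, and let $X_e^-$ be their cross-ratios. For $e=ij$ put*
$$D_e=D_{ij}=\frac{\det(\Lambda_i^+,\Lambda_j^+)\det(\Lambda_i^-,\Lambda_j^-)}{\det(\Lambda_i^+,\Lambda_i^-)\det(\Lambda_j^+,\Lambda_j^-)} .$$
*Then*
$$D_e=1+X_eA^+_{i,e}A^+_{j,e},\qquad X_eX_e^-=\frac{D_{ik}D_{jl}}{D_{il}D_{jk}}, \tag{2.3}$$
*where $ijk$ and $ijl$ are the triangles containing $e$.*

Proof. Normalize $\Lambda_i^+=\infty$, $\zeta_s=0$, $\zeta_{s+1}=1$. The monodromy around $i$ sends $\zeta_s$ to $\zeta_{s+n_i}$, so its finite fixed point is $A^+_{i,e}$. The map $\zeta\mapsto-1/(X_e\zeta)$ exchanges the roles of $i$ and $j$, so $\Lambda_j^-=-1/(X_eA^+_{j,e})$. This gives the first formula. The second follows from the definitions. ∎

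Consider the relations
$$D_{ik}D_{jl}=D_{il}D_{jk}\quad\text{for all edges } ij. \tag{2.4}$$
They say that $\Pi_i=D_{ij}D_{ik}/D_{jk}$ is the same for all triangles at $i$. In that case
$$D_{ij}^2=\Pi_i\Pi_j . \tag{2.5}$$

**Lemma 2.2.** *Let each vertex of the lifted triangulation carry a line $\Lambda_i$ and a real number $o_i$. Assume that $o_i+o_j\ge0$ on every edge, with strict inequality exactly when $\Lambda_i=\Lambda_j$. If $\Lambda_i=\Lambda_j=\Lambda$ on some edge, then every triangle has at least two vertices carrying $\Lambda$.*

Proof. Let $ijk$ be a triangle with $\Lambda_i=\Lambda_j=\Lambda$. We check its neighbours. Only a side such as $ik$ with $\Lambda_k\ne\Lambda$ needs an argument. In that case $o_i=o_j=-o_k>0$. The third vertex $l$ of the triangle across $ik$ has $o_l\ge-o_k>0$. Hence $\Lambda_l=\Lambda_i$. ∎

We shall also use the following inequality. Let $I$ be a set of faces no two of which are adjacent, and none of which is adjacent to itself. Some edge borders no face of $I$, so (1.3) gives
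$$\sum_{i\in I}a_i<\sum_e\ell_e=\frac12\sum_ia_i . \tag{2.6}$$

Fix the weights and the combinatorial graph. Call a collection $b_e\in\mathbf C^*$, $\ell_e>0$ *admissible* if (1.3) holds, $\prod_{e\in\partial i}b_e=1$ for all $i$, and $X_e=b_ee^{2\pi{\rm i}\sigma\ell_e}$ satisfies (2.4) identically in $\sigma$.

**Lemma 2.3.** *Every continuous path of admissible collections is constant.*

Proof. Consider the entire function $N_e(\sigma)=(1-M_i)(1-M_j)D_e$. We claim that its zeros lie in a discrete set depending only on the weights.

Suppose that $D_e(\sigma_0)=0$ and that all $M_k=e^{2\pi{\rm i}\sigma_0a_k}$ differ from $1$. At $\sigma_0$ all the functions $D_{ij}$ are finite, and $D_{ij}$ vanishes exactly when $\Lambda_i^-=\Lambda_j^-$. By (2.5), Lemma 2.2 applies to the lines $\Lambda_i^-$ and the orders $o_i$ of $\Pi_i$ at $\sigma_0$.

The resulting line $\Lambda$ is invariant under the whole monodromy. Let $I$ be the set of punctures with $\Lambda_i^-\neq\Lambda$. At these punctures $\Lambda=\Lambda_i^+$. The product of the multipliers at $\Lambda$ is $1$, so
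$$\sigma_0\Big(\sum_{i\notin I}a_i-\sum_{i\in I}a_i\Big)\in\mathbf Z .$$
Each triangle has at most one vertex in $I$, so the bracket is positive by (2.6). This proves the claim.

By Hurwitz's theorem, the zeros of $N_e$ and their multiplicities are constant along a path of admissible collections. The function $N_e$ has exponential type and tends to $1$ as $\sigma\to+{\rm i}\infty$. So it is determined by its zeros, and $D_e$ is constant along the path. Finally,
$$D_e=1+b_ee^{2\pi{\rm i}\sigma\ell_e}(1+o(1)),\qquad\sigma\to+{\rm i}\infty,$$
so $D_e$ determines $b_e$ and $\ell_e$. ∎

Proof of Theorem 2.1. By (1.2) and (1.4), $X_e^+X_e^-$ is the rational function $R_e(\kappa)\overline{R_e(\bar\kappa)}$. By (2.3), it tends to $1$ exponentially fast as $\kappa\to+{\rm i}\infty$. So it is identically $1$, and (2.4) holds.

Distinct exponentials are linearly independent over the rational functions. Therefore $(R_e(\kappa_0),\ell_e)$ is admissible for every $\kappa_0$ outside a finite set. By Lemma 2.3 the $R_e$ are constant, and then they have modulus one.

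Near $\kappa=0$ the solutions $Y_i^\pm$ are holomorphic in $\kappa$, and at $\kappa=0$ they equal $v_i^\pm$. So $D_{ij}(0)$ is finite, and it vanishes exactly when $L_i=L_j$. Suppose that an edge has the face $j$ on both sides. Apply Lemma 2.2 to the lines $L_i$ and the orders of $\Pi_i$ at $\kappa=0$. It shows that every triangle has two vertices at $z_j$. Then (2.6) holds for the set $I$ of all the other faces, contrary to (0.3). ∎

Proof of Theorem 2.2. After clearing denominators, (2.4) becomes a finite set of polynomial identities in the $X_e$. Substitute $X_e=b_ee^{2\pi{\rm i}\sigma\ell_e}$. The way in which the monomials group by their exponents depends only on the cell containing $\ell$ in a certain finite arrangement of rational hyperplanes.

So if $(b,\ell)$ is admissible, then so is $(b,\ell')$ for every positive $\ell'$ in the same cell that satisfies (1.3). Cells are convex, so Lemma 2.3 gives $\ell'=\ell$. Thus each cell contributes at most one vector $\ell$. This vector is the unique solution of a rational linear system whose right-hand side consists of the weights and zeros.

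There are finitely many trivalent graphs on the sphere with $m$ faces. The metric graph determines the punctured sphere, by gluing in the half-cylinders. ∎

**Remark 2.1.** Up to sign, traces are Laurent polynomials in the $X_e^{1/2}$ [FG]. So the traces of $\rho_\kappa$ are trigonometric polynomials in $\kappa$. For rational weights they are periodic, as they are for the periodic pencils of Etingof and Varchenko [EV].

## 3. Equal weights and reflection groups

In this section all $a_i=1$.

**Theorem 3.1.** *A simple Dunkl pencil with equal weights is Hermitian if and only if $L_1,\dots,L_m$ are the mirrors of a finite unitary reflection group.*

Sufficiency is the result of [CHL] quoted in the Introduction. We assume that the pencil is simple and Hermitian, and first find the constants $b_e$. The continuity argument below is of the kind used in [CHL].

**Lemma 3.1.** *We have $X_e^+=t^{\ell_e}$, where $t^\lambda=e^{2\pi{\rm i}(\kappa-1)\lambda}$.*

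Proof. Put $\varphi=\frac12\sum(z-z_i)^{-1}$. By (0.1), $\Phi x=cx'-\varphi x$. Since $\Phi$ is traceless, $\Phi x'=\varphi x'+\psi x$ for some function $\psi$. Hence $y=\det(x,Y)$ satisfies
$$y''=\big(\kappa\varphi'+\kappa^2\varphi^2-\kappa(1-\kappa c)\psi\big)y . \tag{3.1}$$
For $\kappa\ne1/c=2/m$ this equation is equivalent to (0.5). For all $\kappa$ it has the same traces. Its exponents at $z_i$ are $\kappa/2$ and $1-\kappa/2$.

Let $0<\kappa\le1$. For a solution spanning an invariant line, the sum of the exponents plus the number of zeros equals $1$. This forces $\kappa=2/m$, and the solution is $y_0=\prod(z-z_i)^{1/m}$.

View invariant Hermitian forms as single-valued functions $N=\sum h_{jk}y_j\bar y_k$. For each $\kappa\in(0,1]$ they form a real line:

- For $\kappa\ne2/m$ this follows from reality of the traces and Schur's lemma, and $h$ is nondegenerate.
- For $\kappa=2/m$, the ratio $N/|y_0|^2$ is a Hermitian quadratic expression in $\int dz/y_0^2$. It is continuous on the sphere and is subharmonic or superharmonic, hence constant.

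So we can choose $N$ continuous in $\kappa$, equal to $|y_0|^2$ at $\kappa=2/m$.

For $\kappa<1$, the form is diagonal in the Frobenius basis at each $z_i$. Call $\kappa<1$ *good* if $N>0$ on $\Sigma$ and $N\sim{\rm const}\,|z-z_i|^\kappa$ with a nonzero constant at each $z_i$. This is an open condition, and it holds at $2/m$. For good $\kappa$, the metric $|dz|^2/N^2$ has cone angles $2\pi(1-\kappa)$ and constant curvature of the sign of $\det h$. By the Gauss–Bonnet formula, $\det h<0$ if also $\kappa>2/m$.

Let $\kappa_*\le1$ be the right end of the interval of good values containing $2/m$. At $\kappa_*$ we can write $N=|y_1|^2-|y_2|^2\ge0$. The open mapping theorem gives $|y_2/y_1|<1$, so $N>0$. If $\kappa_*<1$, then nondegeneracy of $h$ shows that $\kappa_*$ is good, a contradiction. So $\kappa_*=1$.

At $\kappa=1$ the local solutions are logarithmic, and the hyperbolic metric $|dz|^2/N^2$ has cusps at all $z_i$. It is complete. Thus $\rho_1$ uniformizes $\Sigma$, and the $\Lambda_i^+$ are its parabolic fixed points. Consequently $X_e^+(1)>0$. Since $|X_e^+(1)|=1$, we get $X_e^+(1)=1$. ∎

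The boundary of each face is a circle of length $1$. Let $\theta_u$, $u\in\mathbf Z$, be the positions of its consecutive corners, so that $\theta_{u+n_i}=\theta_u+1$. At $\kappa=0$ the monodromy is trivial, and by Theorem 2.1 adjacent lines $\Lambda^+$ are distinct. So $\zeta_{s+n_i}=\zeta_s$, and the numerator of (2.2) vanishes:
$$\sum_{u=1}^{n_i}e^{2\pi{\rm i}\theta_u}=0\quad\text{for every face } i. \tag{3.2}$$

We now expand in powers of $t$. If $e$ runs from the corner $u-1$ to the corner $u$ of the face $i$, then
$$A^+_{i,e}=\sum_{r\ge0}t^{\theta_{u+r}-\theta_u}.$$
Define also
$$A^-_{i,e}=\sum_{r\ge0}t^{\theta_{u-1}-\theta_{u-1-r}} .$$
These series list the corners of the face as seen from the two ends of $e$. Put $p_i=\Pi_i^{1/2}=1+\cdots$, so that $D_{ij}=p_ip_j$.

**Lemma 3.2.** *If $e$ separates the faces $i$ and $j$, then*
$$\frac{A^-_{i,e}}{A^+_{j,e}}=\frac{p_i}{p_j}=\frac{A^+_{i,e}}{A^-_{j,e}} . \tag{3.3}$$

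In each of the two fractions, both series are read from the same end of $e$.

Proof. Let $e'$ follow $e$ on the face $i$, and let $k$ be the face across $e'$. At the common vertex of $e$ and $e'$, each of the three faces $f$ has an outgoing edge $g$. Put $u_f=t^{\ell_g}A^+_{f,g}$. By (2.3),
$$D_{ij}=1+u_j(1+u_i),\quad D_{ik}=1+u_i(1+u_k),\quad D_{jk}=1+u_k(1+u_j).$$
Put $B_e=p_iA^+_{j,e}/p_j=\Pi_iA^+_{j,e}/D_e$. Then
$$B_{e'}-t^{\ell_e}B_e=\frac{(1+u_k)D_{ij}-u_jD_{ik}}{D_{jk}}=1 .$$
The series $A^-_{i,e}$ are the only solution of this recursion around the face. This proves the first equality. The second follows by exchanging $i$ and $j$. ∎

Let $G$ be the group of orientation-preserving isometries of the graph $\Gamma$ on the sphere. Call a face *symmetric* if its cyclic sequence of edge lengths is invariant under a nontrivial rotation, and *regular* if all these lengths are equal.

**Lemma 3.3.** *Every rotational symmetry of a face extends to an element of $G$.*

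Proof. Define the *type* of a pair $(i,e)$ to be $p_i$ together with the sequence of lengths of the face $i$ read from $e$. It determines $n_i$, because the perimeter is $1$. It also determines the type of $(i,e')$ for the next edge $e'$. By (2.3) and (3.3),
$$p_i^2-p_i/p_j=t^{\ell_e}A^+_{i,e}A^-_{i,e},\qquad A^+_{j,e}=(p_j/p_i)A^-_{i,e}.$$
So the type of $(i,e)$ determines the type of $(j,e)$ as well.

Take two pairs of the same type. The map sending one to the other continues from face to face, preserving types. It closes up around every face, edge and vertex. Since the sphere is simply connected, it is a well-defined isometry. ∎

Put $w_i=1/n_i$.

**Lemma 3.4.** *Let the corner $u$ of the face $i$ lie between the edges shared with $j$ and with $k$, in this order. Then*
$$\theta_u=uw_i+\tfrac12(w_j-w_k)+{\rm const}, \tag{3.4}$$
*where the constant depends only on $i$. Consequently, an edge between $i$ and $j$ whose ends lie on the faces $k$ and $l$ has length*
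$$\ell_e=w_i+w_j-\tfrac12(w_k+w_l). \tag{3.5}$$

Proof. Write $\theta_u=uw_i+\delta_u+{\rm const}$, where the $\delta_u$ have zero mean. For $t=e^{-\mu}$ and $\mu\to0$,
$$A^+_{i,e}/A^-_{i,e}=1+\mu(\delta_{u-1}+\delta_u)+O(\mu^2).$$
By (3.3), $A^+_{i,e}A^+_{j,e}=A^-_{i,e}A^-_{j,e}$. So the four numbers $\delta$ at the corners adjacent to $e$ add up to zero. Also, $\ell_e$ can be computed from either face.

Denote by $\delta_i,\delta_j,\delta_k$ the three numbers at the vertex in question. The two relations just found give $\delta_i+\delta_j=\frac12(w_j-w_i)$. In the same way,
$$\delta_k+\delta_i=\tfrac12(w_i-w_k),\qquad\delta_j+\delta_k=\tfrac12(w_k-w_j).$$
Hence $\delta_i=\frac12(w_j-w_k)$. ∎

In particular, (3.2) is a vanishing sum of roots of unity, up to a rotation. We need two special cases of the results of Conway and Jones [CJ, Theorems 6 and 7].

**(CJ1)** A vanishing sum of at most six roots of unity is either a union of regular 2-, 3- and 5-gons, or a rotation of $e^{\pi{\rm i}/3}+e^{-\pi{\rm i}/3}+\sum_{r=1}^4e^{2\pi{\rm i}r/5}$.

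**(CJ2)** Let $0<\alpha<\beta<\gamma<1$ be rational, with $\cos\pi\alpha+\cos\pi\beta+\cos\pi\gamma=\frac12$. Then either one of the three numbers is $\frac13$ and the other two add up to $1$, or $(\alpha,\beta,\gamma)$ is one of
$$(\tfrac17,\tfrac37,\tfrac57),\quad(\tfrac15,\tfrac12,\tfrac35),\quad(\tfrac15,\tfrac4{15},\tfrac{14}{15}),\quad(\tfrac2{15},\tfrac8{15},\tfrac35).$$

**Lemma 3.5.** *A face with at most six edges is symmetric.*

Proof. By (CJ1) there are only two cases to exclude.

*A hexagon with lengths $\frac13,\frac1{30},\frac15,\frac15,\frac15,\frac1{30}$.* By (3.4), the first three neighbours have $w=x+\frac16,\ x,\ x+\frac1{10}$ for some $x$. The first two numbers are unit fractions only for $x=\frac13,\frac16,\frac1{12},\frac1{30}$. The third number is then $\frac{13}{30},\frac4{15},\frac{11}{60},\frac2{15}$, never a unit fraction. So all hexagons are symmetric.

*A pentagon $P$ with corners $0,\ x,\ \frac13,\ \frac12+x,\ \frac23$, where $0<x<\frac16$.* Reversing the orientation if necessary, assume $x\le\frac1{12}$. Put $y=2x/5\le\frac1{30}$. By (3.4) the neighbours, starting across the edge of length $\frac13$, have
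$$w=W,\quad W-\tfrac15+2y,\quad W-y,\quad W-\tfrac1{15}+y,\quad W-\tfrac1{15}-2y .$$
The second number is positive, so $W\ge\frac17$. The first and third are unit fractions differing by at most $\frac1{30}$. So they are $(\frac15,\frac16)$, $(\frac16,\frac17)$, $(\frac17,\frac18)$ or $(\frac17,\frac19)$. The fourth is then $\frac16$, $\frac{13}{105}$, $\frac{79}{840}$ or $\frac{34}{315}$.

Hence $x=\frac1{12}$. The edges of $P$ have lengths $\frac13,\frac1{12},\frac14,\frac14,\frac1{12}$, and the neighbours across them have $5,15,6,6,15$ edges.

Let $H$ be one of these hexagons. Three consecutive neighbours of $H$ have $15,5,6$ edges. By Lemma 3.3 the symmetry of $H$ is a half-turn, so this pattern repeats. By (3.5), the edges of $H$ adjacent to its edge on $P$ have lengths $\frac1{20}$ and $\frac15$. The corresponding edges of $P$ have lengths $\frac1{12}$ and $\frac14$. Then (3.3) gives both $p_H/p_P=1+t^{1/20}+\cdots$ and $p_H/p_P=1+t^{1/5}+\cdots$, a contradiction. ∎

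**Lemma 3.6.** *Every face is symmetric.*

Proof. Suppose that some face is asymmetric.

There are then no digons. Indeed, the edges of a digon have length $\frac12$. By (3.2), a face with an edge of length $\frac12$ is a digon. So one digon would force all faces to be digons.

The quotient of the sphere by $G$ has $r\le3$ cone points. Assign a *cost* to each of them:

- the centre of a face with $n$ edges and stabilizer of order $d$ costs $n/d$;
- a vertex costs $2$;
- the midpoint of an edge costs $3$.

Divide Euler's formula $\sum(6-n_i)=12$ by $|G|$ and use the Riemann–Hurwitz formula. By Lemma 3.3 the faces with trivial stabilizer are the asymmetric ones, so we obtain
$$\sum_{\text{asymmetric orbits}}(n_i-6)=6r-12-\sum\text{costs}. \tag{3.6}$$
The left side is positive by Lemma 3.5. So $r=3$ and the total cost is at most $5$. One of the three cone points has order $2$, and it costs at least $2$ because there are no digons. Thus the right side of (3.6) is $1$ or $2$, and some cone point costs $1$.

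That cone point is the centre of a regular face $B$, with $n\ge3$ edges. The neighbours of $B$ lie in one orbit. Let $J$ be one of them. Call the edges issuing from $B$ *spokes*. Both sides of a spoke belong to the orbit of $J$.

Suppose that $J$ is symmetric. Its cost is at most $3$, so every edge of $J$ is equivalent to an edge of $B$ or to a spoke. The orbits of $B$ and $J$ then exhaust the faces, contrary to our assumption. So $J$ is asymmetric, and $n_J$ is $7$ or $8$. Let $l$ be the face at the far end of a spoke.

*Case $n_J=7$.* Since $B$ is regular, (3.3) shows that the lengths of $J$ are symmetric under reflection in the midpoint of its edge on $B$. Starting from that edge, the neighbours of $J$ are $B$, a copy of $J$, $l$, and some face $k$. By (3.4), the corners of $J$ are at $\frac12$ and at $\pm\frac\alpha2,\pm\frac\beta2,\pm\frac\gamma2$, where
$$\alpha=\tfrac1n,\qquad\beta=\tfrac47-w_l,\qquad\beta+\gamma=\tfrac97-w_k .$$
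Now (3.2) is the equation of (CJ2). Its solutions give the following:

- $\beta=\frac13$ gives $w_l=\frac5{21}$;
- $\beta+\gamma=1$ gives $w_k=\frac27$;
- the first listed triple makes $J$ regular;
- the second gives $w_k=\frac{13}{70}$;
- the third gives $w_l=\frac{32}{105}$;
- the fourth gives $\frac1n=\frac2{15}$.

All of these are impossible.

*Case $n_J=8$.* The costs are $1,1,2$. So there are four orbits of faces: $J$, a quadrilateral $F$ with stabilizer of order $2$, and two regular faces $B,B'$. Their orders are $3$ and one of $3,4,5$, and we take $B$ to be a triangle. The neighbours of $B'$, like those of $B$, are asymmetric and so lie in the orbit of $J$.

By (3.5), a spoke of $B$ has length $\frac14-\frac12(\frac13+w_l)$. So $w_l<\frac16$, and $l$ lies in the orbit of $J$.

There are $1+1+2+8=12$ orbits of corners, and $G$ acts freely on the vertices. So there are four orbits of vertices. Three of them have types $BJJ$, $B'JJ$ and $JJJ$. The fourth therefore has type $FFJ$. Both ends of an edge between two copies of $F$ lie in this orbit, so some element of $G$ reverses the edge. Its midpoint is a fourth cone point, a contradiction. ∎

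End of the proof of Theorem 3.1. An element of $G$ extends to the half-cylinders, so it is a Möbius transformation permuting the points $z_i$. By the uniqueness of the inner product satisfying (0.1), it lifts to a unitary transformation of $\mathbf C^2$.

By Lemmas 3.3 and 3.6, each $z_i$ is fixed by a nontrivial element of $G$. Normalize its lift to be the identity on $L_i$. This gives a unitary reflection of finite order with mirror $L_i$ that preserves the configuration.

The group generated by these reflections is finite, because its projective image and its group of determinants are finite. It has no other mirrors. Indeed, each orbit of mirrors carries a nontrivial linear character that is trivial on the reflections of all other orbits [Sta]. For an additional orbit this character would be trivial on the generators. ∎

**Example 3.1.** Take the points $0$, $\infty$ and the $n$-th roots of unity, $n\ge3$, with equal weights. The dihedral symmetry gives
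$$q=\frac{z^{2n}+(n^2-2)z^n+1}{4z^2(z^n-1)^2}\,dz^2 ,$$
which has simple zeros. The graph $\Gamma$ is a prism. Its edges have lengths $\frac1n$ and $\frac12-\frac1n$, in agreement with (3.5).

For $m=3$ and $m=4$, the equilateral triangle and the regular tetrahedron also have simple discriminants. Since $q$ depends analytically on the lines, for every $m$ the equal-weight pencils that are not simple lie in a proper real-analytic subset of the configuration space.

**Remark 3.1.** That subset does contain reflection arrangements, for example those given by a regular $m$-gon with $m\ge4$ and by the cube. We expect Theorem 3.1 to hold there too. At a multiple zero the triangles of Section 1 become polygons and the sum (3.2) acquires weights. We have not carried out the analysis that would replace Lemmas 3.5 and 3.6.
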